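# The weak saturation number of complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $\operatorname{wsat}(n,K_{s,t})$ exactly for all $2\le s<t$ and $n\ge s+2t-3$. This settles a problem of Kronenberg, Martins and Morrison. In every previously open case, the answer is smaller than the value they proposed. The lower bound uses an adaptive form of the polynomial method that Balister, Bollobás, Lee and Narayanan introduced for line percolation.

## 1. Introduction

A graph $G$ is *weakly $F$-saturated* if its missing edges can be added one at a time so that each new edge lies in a copy of $F$ when it is added. The least number of edges in such a graph on $n$ vertices is $\operatorname{wsat}(n,F)$. It makes no difference whether $G$ is required to be $F$-free, since an edge of a copy of $F$ can be deleted and added back first. Bollobás [3] introduced the problem in 1968, and Lovász [10] solved it for cliques.

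### Previous results

For complete bipartite graphs and large $n$, the exact value was known in the following cases.

- Kalai [8] determined it for $K_{t,t}$ in 1985. Kronenberg, Martins and Morrison [9] extended his result to all $n\ge 3t-3$ and also settled $K_{t,t+1}$.
- Borowiecki and Sidorowicz [4] settled $K_{1,t}$.
- Faudree, Gould and Jacobson [6] settled $K_{2,3}$. Miralaei, Mohammadian and Tayfeh-Rezaie [11] settled $K_{2,t}$.

For general $2\le s<t$ and large $n$, the best bounds were those of [9] (see also the recent account in [1]):
$$
(s-1)(n-t+1)+\binom t2\ \le\ \operatorname{wsat}(n,K_{s,t})\ \le\ (s-1)(n-s)+\binom t2. \tag{1}
$$
Kronenberg, Martins and Morrison asked for the exact value, and in particular whether the upper bound is tight [9, Question 2].

### New results

**Theorem 1.** *Let $2\le s<t$, and write $t-s=k(s-1)+r$ with integers $k\ge0$ and $1\le r\le s-1$. For every $n\ge s+2t-3$,*
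$$
\operatorname{wsat}(n,K_{s,t})=(s-1)(n-t+1)+\binom t2+k\binom s2+\binom r2 .
$$
*The right-hand side is a lower bound for every $n\ge s+t$.*

This value is smaller than the upper bound in (1) by $k\binom{s-1}{2}+(r-1)(s-1-r/2)$. Hence **both bounds in (1) are strict whenever $s\ge3$ and $t\ge s+2$**. For example,
$$
\operatorname{wsat}(n,K_{3,t})=2(n-t+1)+\binom t2+\left\lfloor \frac{3(t-4)}2\right\rfloor\qquad(t\ge4,\ n\ge 2t).
$$
The range of $n$ cannot be extended in general: by [11], the formula fails for $s=2$, even $t\ge4$ and $n=s+2t-4$.

In Section 6 we deduce an answer to [9, Question 3], which compares complete and complete bipartite host graphs. We also improve a lower bound of [1] for small $n$.

### Method

Balister, Bollobás, Lee and Narayanan [2] bound the size of a percolating set as follows. If the initial set is small, a dimension count gives a nonzero polynomial of low degree vanishing on it. Such a polynomial vanishes on every line on which it has enough zeros, so its zero set follows the infection and covers the whole grid, which is impossible. Polynomials were also used for graph bootstrap percolation in [7].

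We apply this idea to symmetric polynomials $Q(x,y)$ vanishing on the edges of $G$. Symmetric forms already appear in the balanced case [8, 9]. The new step is to impose the low-degree conditions *one at a time, when the process first needs them*, and to bound the dimension lost each time (Section 3). This reduces the lower bound to an inequality for set systems, which we prove in Sections 4 and 5. The only nontrivial results quoted in the proof of Theorem 1 are König's theorem and Catlin's strengthening of Brooks' theorem.

### Notation

Throughout,
$$
a=s-1,\qquad m=t-s=ka+r,\qquad b=t-1=a+m=(k+1)a+r .
$$
The value in Theorem 1 can be written as
$$
w(n)=an-\binom a2+\binom{m+1}2+k\binom s2+\binom r2 . \tag{2}
$$

## 2. The construction

Let $n\ge s+2t-3=a+2b$. Partition the vertex set $V$ into sets of the following sizes, where $1\le j\le k$.

| Set | $A$ | $B_j$ | $C$ | $D$ | $Y_j$ | $X$ | $Z$ |
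|---|---|---|---|---|---|---|---|
| Size | $a+r$ | $a$ | $a+1$ | $r-1$ | $a-1$ | $a$ | $n-a-2b+k$ |

Put $T=A\cup B_1\cup\dots\cup B_k$ and $Y=V\setminus(T\cup X)$. Then $|T|=b$ and $|Y|\ge b$. The graph $G$ consists of:

- a clique on $s$ vertices of $A$;
- the complete multipartite graph with parts $A,B_1,\dots,B_k,C$;
- all edges between $A$ and $D$;
- $a$ edges from each remaining vertex: a vertex of $Y_j$ is joined to all of $B_j$, a vertex of $Z$ to $a$ vertices of $A$, and a vertex of $X$ to $a$ vertices of $C$.

Therefore
$$
\begin{aligned}
e(G)&=\binom s2+\Big[(a+r)ka+\binom k2a^2+sb\Big]+(r-1)(a+r)+a(n-b-a-r)\\
&=an-\binom a2+\binom{k+1}2a^2+kar+ka+r^2=w(n).
\end{aligned}
$$

Add edges that create copies of $K_{s,t}$ for as long as possible. The resulting graph has the following property.

> $(*)$ If a set $W$ has at least $b$ common neighbours, and a vertex $v$ has at least $a$ neighbours in $W$, then $v$ is adjacent to all of $W\setminus\{v\}$.

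Indeed, suppose $u\in W\setminus\{v\}$ is not adjacent to $v$. Take $u$ and $a$ neighbours of $v$ in $W$ as one part, and take $v$ and $b$ common neighbours of $W$ as the other. Then $uv$ completes a $K_{s,t}$, a contradiction.

We use $(*)$ to show that the resulting graph is complete.

1. The set $A$ has the $b$ common neighbours $B_1\cup\dots\cup B_k\cup C\cup D$. Applying $(*)$ first to the vertices of the initial clique and then to the rest of $A$ shows that $A$ is a clique. Also, $Z$ is completely joined to $A$.

2. For $z\in A$, the set $B_j\cup\{z\}$ has the $b$ common neighbours $(A\setminus\{z\})\cup\bigcup_{i\ne j}B_i\cup C$. So $Y_j$ is completely joined to $z$. Thus all of $Y$ is completely joined to $A$.

3. Fix $A'\subset A$ with $|A'|=a$. For $u\in B_j$, the set $A'\cup\{u\}$ has the $b$ common neighbours $(A\setminus A')\cup\bigcup_{i\ne j}B_i\cup C\cup Y_j$. So $u$ is adjacent to all of $Y$ and all of $B_j\setminus\{u\}$. Thus $T$ is a clique, completely joined to $Y$.

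4. The set $Y$ has the $b$ common neighbours $T$, so $X$ is completely joined to $Y$. Now $T\cup X$ has $|Y|\ge b$ common neighbours. Applying $(*)$ first to the vertices of $T$ and then to those of $X$ shows that $T\cup X$ is a clique.

The $a+b$ vertices of $T\cup X$ are therefore adjacent to all other vertices. Together with them, any missing edge would complete a $K_{s,t}$. So no edge is missing, and $\operatorname{wsat}(n,K_{s,t})\le w(n)$.

## 3. The polynomial argument

Let $n\ge s+t$, and let $G$ be a weakly $K_{s,t}$-saturated graph on $V=[n]$. We identify functions on $V$, or on $V\times V$, with polynomials of degree less than $n$ in each variable.

### 3.1. A generic space of polynomials

In place of the polynomials of degree less than $a$, we use a generic space with the same root-counting property. Let $P\subset\mathbb R^V$ be the row space of the $a\times n$ matrix $(I_a\mid\Theta)$, where the $a(n-a)$ entries of $\Theta$ are algebraically independent over $\mathbb Q$. All $a\times a$ minors of this matrix are nonzero. So restriction of $P$ to any $a$ points is an isomorphism onto $\mathbb R^a$. This has three consequences.

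- If $|U|\ge a$, the vectors of $P^\perp$ supported in $U$ form a space of dimension $|U|-a$.
- For each $s$-set $S$ there is a vector $\lambda_S\in P^\perp$ whose support is exactly $S$. We normalise it so that its first nonzero entry is $1$.
- The vectors $\lambda_S$ span $P^\perp$, because the $n-a$ vectors with $S\supset[a]$ are independent.

We use the following form of the root-counting principle:
$$
\text{if } f\perp\lambda_S \text{ and } f \text{ vanishes at } s-1 \text{ points of } S, \text{ then } f \text{ vanishes on } S. \tag{3}
$$

### 3.2. Following the process

Fix a saturation process for $G$. Each added edge $uv$ completes a copy of $K_{s,t}$. Write its parts as $S$ and $T\cup\{v\}$, where $u\in S$, $|S|=s$ and $|T|=b$. All edges between $S$ and $T$, and all edges between $S\setminus\{u\}$ and $v$, are present before this step.

List these pairs $(S,T)$ in the order of the process. Then append all pairs of disjoint sets of sizes $s$ and $b$; at that stage the graph is complete. Go through the list and keep a pair exactly when $\lambda_S$ is not in the span of the vectors of the earlier pairs. We obtain pairs
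$$(S_1,T_1),\dots,(S_{n-a},T_{n-a})$$
such that the vectors $\lambda_i=\lambda_{S_i}$ form a basis of $P^\perp$. Let $\rho_i$ be the rank of the restrictions of $\lambda_1,\dots,\lambda_{i-1}$ to $V\setminus T_i$.

**Lemma 2.** $\displaystyle e(G)\ge an-\binom a2+\binom{m+1}2-\binom s2+\sum_{i=1}^t\rho_i .$

*Proof.* For $0\le i\le n-a$, let $F_i=\{\lambda_1,\dots,\lambda_i\}^\perp$. Then $\dim F_i=n-i$ and $F_i\supseteq F_{n-a}=P$. Let $\mathcal Q_i$ be the space of symmetric functions $Q:V\times V\to\mathbb R$ that vanish on the edges of $G$ and satisfy $Q(\cdot,v)\in F_i$ for every $v$. Clearly
$$\dim\mathcal Q_0=\binom{n+1}2-e(G).$$

Let $Q\in\mathcal Q_{i-1}$. For every pair $(S,T)$ preceding $(S_i,T_i)$ in the full list, $\lambda_S$ lies in the span of $\lambda_1,\dots,\lambda_{i-1}$. Hence $Q(\cdot,v)\perp\lambda_S$ for all $v$. By (3) and induction along the process, $Q$ vanishes on all edges added before the pair $(S_i,T_i)$ is reached. In particular,
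$$Q \text{ vanishes on } S_i\times T_i. \tag{4}$$

In the same way, any $Q\in\mathcal Q_{n-a}$ vanishes on all edges of $K_n$. Each $Q(\cdot,v)\in P$ then has at least $n-1\ge a$ zeros, so $\mathcal Q_{n-a}=0$.

Consider the linear map that sends $Q\in\mathcal Q_{i-1}$ to the function
$$v\longmapsto\sum_u\lambda_i(u)Q(u,v).$$
Its kernel is $\mathcal Q_i$. By symmetry of $Q$, its image lies in $F_{i-1}$. By (4), every function in its image vanishes on $T_i$. Therefore
$$
\dim\mathcal Q_{i-1}-\dim\mathcal Q_i\le\dim\{f\in F_{i-1}:f|_{T_i}=0\}=n-b-\rho_i. \tag{5}
$$

Let $c_i$ be the dimension of the restriction of $F_{i-1}$ to $T_i$. The right-hand side of (5) equals $n-i+1-c_i$, so
$$c_i-a=m-i+1+\rho_i .$$
Also $c_i\ge a$, since $P\subseteq F_{i-1}$ and $b\ge a$. Summing (5) over $1\le i\le n-a$ gives
$$
\binom{n+1}2-e(G)\le\binom{n+1}2-\binom s2-\sum_{i=1}^{n-a}c_i .
$$
As $n-a\ge t$, it follows that
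$$
e(G)\ge\binom s2+a(n-a)+\sum_{i=1}^t(m-i+1+\rho_i).
$$
Finally, $\binom s2-a^2=-\binom a2$ and $\sum_{i=1}^t(m-i+1)=\binom{m+1}2-\binom s2$. ∎

### 3.3. From ranks to sets

The vectors $\lambda_j$ are independent members of $P^\perp$, so
$$
\Big|\bigcup_{j\in J}S_j\Big|\ge|J|+a\qquad\text{for every nonempty set $J$ of indices.} \tag{6}
$$

**Lemma 3.** *For each $i$ there are an integer $d_i\ge0$ and a set $U_i$ such that*
$$
|U_i|=b+d_i,\qquad |S_i\cap U_i|\le d_i, \tag{7}
$$
*and $\rho_i\ge d_i+|\{j<i:S_j\not\subseteq U_i\}|$.*

*Proof.* Let $\Lambda$ be the matrix with rows $\lambda_1,\dots,\lambda_{n-a}$, and let $\mathbb F$ be the field generated over $\mathbb Q$ by its entries. Since $P=\ker\Lambda$, the space $P$ has a basis with entries in $\mathbb F$. Its reduced row echelon basis $(I_a\mid\Theta)$ therefore has entries in $\mathbb F$. So $\mathbb F$ has transcendence degree at least $a(n-a)$.

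Apart from the leading $1$ in each row, $\Lambda$ has exactly $a(n-a)$ nonzero entries. These must therefore be algebraically independent. In the expansion of a minor of $\Lambda$, distinct nonzero terms are distinct monomials in these entries, because each row has only one normalised entry. Hence a minor is nonzero whenever its support contains a perfect matching.

It follows that $\rho_i$ is at least the matching number of the bipartite graph that joins each $j<i$ to the points of $S_j\setminus T_i$. By König's theorem, this graph has a vertex cover of size at most $\rho_i$. Let it consist of $J_i\subseteq[i-1]$ and $X_i\subseteq V\setminus T_i$.

Put $U_i=T_i\cup X_i$ and $d_i=|X_i|$. Since $S_i\cap T_i=\varnothing$, (7) holds. Every $j<i$ with $S_j\not\subseteq U_i$ belongs to $J_i$, which gives the last assertion. ∎

By (2) and Lemmas 2 and 3, the bound $e(G)\ge w(n)$ follows from the next statement.

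**Proposition 4.** *Let $S_1,\dots,S_t$ be $s$-sets satisfying (6), and let $U_i,d_i$ satisfy (7). Let $H$ be the graph on $[t]$ in which $j<i$ are adjacent if and only if $S_j\not\subseteq U_i$. Then*
$$
e(H)+\sum_{i=1}^td_i\ \ge\ (k+1)\binom s2+\binom r2 .
$$

## 4. A Turán-type lemma

Write $\alpha(\Gamma)$ for the independence number of a graph $\Gamma$. The *core* of $\Gamma$ is the set of vertices lying in every maximum independent set. Put $\varepsilon(\Gamma)=1$ if the core is nonempty, and $\varepsilon(\Gamma)=0$ otherwise.

**Theorem (Catlin [5]).** *Let $\ell\ge1$, and let $\Gamma$ have maximum degree at most $\ell$. Suppose that no component is $K_{\ell+1}$ and, if $\ell=2$, that no component is an odd cycle. Then $\Gamma$ has a proper $\ell$-colouring in which one colour class is a maximum independent set.*

Catlin treats maximum degree $\ell\ge3$. The cases $\ell\le2$ are immediate. If the maximum degree is less than $\ell$, one removes a maximum independent set and colours the rest greedily.

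Call a graph $K$ *$\ell$-simple* if each of its components is a clique on at most $\ell+1$ vertices or, provided $\ell\ge2$, an odd cycle of length at least $5$. Give a clique component $C$ the weight $\kappa(C)=|C|$. Give a cycle component $C$ of length $2j+1\ge5$ the weight $\kappa(C)=j+2$. Let $\kappa(K)$ be the sum of the weights of the components.

**Lemma 5.** *Let $\ell\ge0$, and let $\Gamma$ be a graph with $N\ge1$ vertices. Put $\alpha=\alpha(\Gamma)$ and $\varepsilon=\varepsilon(\Gamma)$. Then $\Gamma$ has an $\ell$-simple induced subgraph $K$ with $\alpha(K)=\alpha$ and*
$$
(\ell+1)N-e(\Gamma)\le\alpha\binom{\ell+1}2-\varepsilon\binom\ell2+\kappa(K). \tag{8}
$$

*Proof.* We use induction on $N+\ell$. If $\Gamma$ is disconnected, add the inequalities for its components; this suffices because $\varepsilon$ is at most the sum of their values of $\varepsilon$. So assume that $\Gamma$ is connected. If $\ell=0$, let $K$ be a maximum independent set. Then $N-e(\Gamma)\le1\le\kappa(K)$.

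Let $\ell\ge1$, and let $W$ be the core. Suppose that some $v\notin W$ has degree at least $\ell+1$. Deleting $v$ preserves $\alpha$, does not decrease $\varepsilon$, and does not decrease the left side of (8). So induction applies. We may thus assume that all vertices outside $W$ have degree at most $\ell$.

If $\Gamma=K_{\ell+1}$, or if $\ell=2$ and $\Gamma$ is an odd cycle, then $\varepsilon=0$ and (8) holds with equality for $K=\Gamma$. Exclude these cases.

*Claim. $\Gamma$ has a proper $\ell$-colouring in which one class is a maximum independent set.*

Let $W'$ be the set of vertices with a neighbour in $W$, and let $\Gamma'=\Gamma-(W\cup W')$. Then $\alpha(\Gamma')=\alpha-|W|$, and $\Gamma'$ has maximum degree at most $\ell$. An $\ell$-regular component of $\Gamma'$ would be a component of $\Gamma$, and so equal to $\Gamma$. Hence Catlin's theorem applies to $\Gamma'$. Add $W$ to the colour class that is a maximum independent set of $\Gamma'$. This class becomes a maximum independent set $I$ of $\Gamma$.

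Each $u\in W'$ has at least two neighbours in $I$. Otherwise its only neighbour in $I$ would be some $x\in W$, and exchanging $x$ for $u$ would give a maximum independent set avoiding $x$. So $u$ has at most $\ell-2$ neighbours outside $I$. We can therefore colour $W'$ greedily with the other $\ell-1$ colours. This proves the claim.

Every class other than $I$ avoids the core, so it has at most $\alpha-\varepsilon$ vertices. Hence
$$N\le\ell\alpha-\varepsilon(\ell-1).$$
Adding this to (8) for $\ell-1$ gives (8) for $\ell$, with the same subgraph $K$. ∎

## 5. Proof of Proposition 4

Put $R_i=S_i\setminus U_i$. By (7), $|R_i|\ge s-d_i$, and $R_i=S_i$ if $d_i=0$. The definition of $H$ gives:
$$
\text{if $j<i$ are nonadjacent, then } R_j\subseteq S_j\subseteq U_i \text{ and } S_j\cap R_i=\varnothing. \tag{9}
$$
For $J\subseteq[t]$, write $d(J)=\sum_{i\in J}d_i$ and $R(J)=\bigcup_{i\in J}R_i$. We use the same notation for induced subgraphs of $H$. For $0\le\ell\le a$, define
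$$
\Phi_\ell(J)=(\ell+1)|J|-e(H[J])-d(J).
$$
We need an upper bound on $\Phi_a([t])$. It will come from two complementary estimates.

**Lemma 6.** *Let $J\neq\varnothing$, $\alpha(H[J])=q+1$ and $0\le\ell\le a$. Then*
$$
\Phi_\ell(J)\le\binom{\ell+2}2+q\binom{\ell+1}2+b-qa-\varepsilon(H[J])\binom\ell2 .
$$

*Proof.* Apply Lemma 5 to $H[J]$ to obtain $K$. Since $d(J)\ge d(K)$, it suffices to prove
$$
\kappa(K)-d(K)\le b-qa+\ell+1. \tag{10}
$$

We first show that every component $C$ of $K$ satisfies
$$
|R(C)|\ge a\,\alpha(C)+\kappa(C)-d(C). \tag{11}
$$
Suppose that $C$ is a clique, and let $C_0=\{i\in C:d_i=0\}$. If $C_0\neq\varnothing$, then (6) gives
$$|R(C)|\ge a+|C_0|\ge a+|C|-d(C).$$
If $C_0=\varnothing$, then any $i\in C$ has $d_i\le d(C)-|C|+1$. Hence $|R_i|\ge s-d_i\ge a+|C|-d(C)$.

Suppose instead that $C$ is a cycle of length $2j+1\ge5$. Then $a\ge\ell\ge2$, so $s\ge3$. Since $C$ is triangle-free, (9) shows that no point lies in three of the sets $R_i$ with $i\in C$. Therefore
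$$|R(C)|\ge\tfrac12\big((2j+1)s-d(C)\big)\ge js+\tfrac32-d(C).$$
By integrality, $|R(C)|\ge js+2-d(C)$, which is (11).

Now let $z$ be the largest index in $K$, and let $C^*$ be its component. If $C^*$ is a clique, put $I^*=\varnothing$. If $C^*$ is a cycle of length $2j+1\ge5$, choose an independent set $I^*$ of $j-1$ vertices of $C^*$, none equal or adjacent to $z$. In both cases,
$$|I^*|=\alpha(C^*)-1\qquad\text{and}\qquad\kappa(C^*)\le|I^*|+\ell+1.$$

By (9), the sets $R(C)$ for $C\ne C^*$ and the sets $R_i$ for $i\in I^*$ are pairwise disjoint subsets of $U_z$. Also $|I^*|+\sum_{C\ne C^*}\alpha(C)=q$. Using (11), we get
$$
\begin{aligned}
b+d_z&\ge\sum_{C\ne C^*}\big(a\,\alpha(C)+\kappa(C)\big)+(a+1)|I^*|-\big(d(K)-d_z\big)\\
&\ge qa+\kappa(K)-(\ell+1)-d(K)+d_z .
\end{aligned}
$$
This is (10). ∎

**Lemma 7.** *Let $\alpha(H[J])=q+1\ge2$. Suppose that $\deg_{H[J]}(i)+d_i\le\ell$ for all $i\in J$. Then*
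$$|J|\le\ell+1+m-(q-1)(a-\ell).$$

*Proof.* Among the maximum independent sets of $H[J]$, choose $i_0<i_1<\dots<i_q$ with the largest sum. Let $J_0$ consist of the elements of $J$ that are neither equal nor adjacent to any of $i_1,\dots,i_q$. Then $i_0\in J_0$. Every $u\in J_0$ satisfies $u\le i_0$, because $\{u,i_1,\dots,i_q\}$ is also a maximum independent set.

By (9), the sets $\bigcup_{u\in J_0}S_u,\ R_{i_1},\dots,R_{i_{q-1}}$ are pairwise disjoint subsets of $U_{i_q}$. So (6) and (7) give
$$
|J_0|+a+\sum_{p=1}^{q-1}(s-d_{i_p})\le b+d_{i_q}.
$$
The degree hypothesis gives
$$
|J\setminus J_0|\le\sum_{p=1}^q(\ell+1-d_{i_p}).
$$
Adding these inequalities yields $|J|\le m-(q-1)s+q(\ell+1)$, as required. ∎

For $0\le\ell\le a$, define
$$
\beta_\ell=\binom{\ell+2}2+k\binom{\ell+1}2+r+\sum_{y=1}^{\ell}\min(y,r).
$$
Thus $\beta_0=r+1$ and $\beta_\ell-\beta_{\ell-1}=\ell+1+k\ell+\min(\ell,r)$.

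**Lemma 8.** *If $0\le\ell\le a$ and $\alpha(H[J])\ge k+2$, then $\Phi_\ell(J)\le\beta_\ell$.*

*Proof.* We use induction on $\ell+|J|$. Write $\alpha(H[J])=q+1$ and $\varepsilon=\varepsilon(H[J])$, so $q\ge k+1$. If $\ell=0$, Lemma 6 gives $\Phi_0(J)\le1+b-qa\le1+r$. So let $\ell\ge1$.

If $q=k+1$, Lemma 6 gives
$$
\Phi_\ell(J)\le\binom{\ell+2}2+k\binom{\ell+1}2+r+\left[\binom{\ell+1}2-\varepsilon\binom\ell2\right].
$$
If $\ell\le r$, the bracket is at most $\sum_{y=1}^\ell\min(y,r)$. The same holds if $\varepsilon=1$, since the bracket then equals $\ell$. Two cases remain:

1. $q=k+1$, $\ell>r$ and $\varepsilon=0$;
2. $q\ge k+2$.

In both, deleting any one element of $J$ leaves independence number at least $k+2$. If some $i\in J$ has $\deg_{H[J]}(i)+d_i\ge\ell+1$, then $\Phi_\ell(J)\le\Phi_\ell(J\setminus\{i\})\le\beta_\ell$ by induction.

Otherwise Lemma 7 applies. In case 1 it gives $|J|\le\ell+1+k\ell+r$. In case 2 it gives $|J|\le\ell+1+k\ell+(r+\ell-a)$, and $r+\ell-a\le\min(\ell,r)$. So in both cases $|J|\le\beta_\ell-\beta_{\ell-1}$. By induction,
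$$\Phi_\ell(J)=\Phi_{\ell-1}(J)+|J|\le\beta_\ell .\qquad∎$$

*Proof of Proposition 4.* We claim that $\Phi_a([t])\le\beta_a$. If $\alpha(H)\ge k+2$, this is Lemma 8. Otherwise $\alpha(H)=q+1$ with $q\le k$. Since $\binom s2\ge a$, Lemma 6 gives
$$
\Phi_a([t])\le\binom{s+1}2+q\left(\binom s2-a\right)+b\le\binom{s+1}2+k\binom s2+r+a\le\beta_a .
$$
This proves the claim. Now
$$\beta_a=\binom{s+1}2+k\binom s2+rs-\binom r2\qquad\text{and}\qquad st=s^2+2k\binom s2+rs.$$
Hence
$$
e(H)+\sum_{i=1}^td_i=st-\Phi_a([t])\ge st-\beta_a=(k+1)\binom s2+\binom r2 .\qquad∎
$$

Together with Sections 2 and 3, this completes the proof of Theorem 1.

## 6. Two further results

### Complete versus bipartite hosts

Let $\operatorname{wsat}(K_{n_1,n_2},F)$ be the weak saturation number when the process runs inside $K_{n_1,n_2}$. For $n_1,n_2\ge t$ and $n=n_1+n_2$, it is known that
$$\operatorname{wsat}(K_{n_1,n_2},K_{s,t})=(s-1)(n-s+1)+(t-s)^2.$$
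This is due to Moshkovitz and Shapira [12] for $n_1=n_2$, and was extended in [9]. Question 3 of [9] asks when the complete host needs more edges.

**Corollary 9.** *Let $2\le s<t$, $n_1,n_2\ge t$ and $n=n_1+n_2\ge s+2t-3$. Then $\operatorname{wsat}(n,K_{s,t})-\operatorname{wsat}(K_{n_1,n_2},K_{s,t})$ has the same sign as $5s-2t$.*

*Proof.* By (2), the difference equals
$$(k+1)\binom s2+\binom r2-\binom m2=\frac a2\Big[(1+k-k^2)a+1-2k(r-1)\Big].$$
Compare the bracket with $5s-2t=(3-2k)a+1-2(r-1)$. For $k=0$ both are positive, and for $k=1$ they are equal. For $k\ge2$ both are negative, except when $k=2$ and $a=1$, where both vanish. ∎

### Small $n$

For $n$ close to $s+t$, the argument of [2] gives a further bound when applied to antisymmetric polynomials. The case $n=s+t$ was proved in [11].

**Proposition 10.** *For all $1\le s\le t$ and $n\ge s+t$, we have $\operatorname{wsat}(n,K_{s,t})\ge\binom{s+t-1}2$.*

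*Proof.* The antisymmetric polynomials $Q(x,y)$ of degree at most $s+t-2$ in each variable form a space of dimension $\binom{s+t-1}2$. If a weakly saturated graph on $[n]$ had fewer edges, some nonzero $Q$ in this space would vanish on all of them.

Take a copy of $K_{s,t}$ with parts $S,T$, and put $\omega_v=\prod_{z\in(S\cup T)\setminus\{v\}}(v-z)^{-1}$ for $v\in S\cup T$. Lagrange interpolation gives $\sum_{v\in S\cup T}\omega_vQ(u,v)=0$ for every $u$. Multiply by $\omega_u$ and sum over $u\in S$. The terms in $S\times S$ cancel by antisymmetry, leaving
$$\sum_{u\in S,\,v\in T}\omega_u\omega_vQ(u,v)=0 .$$
So if $Q$ vanishes on all but one edge of the copy, it vanishes on the last one too. Hence $Q$ vanishes on $[n]^2$, which forces $Q=0$, a contradiction. ∎

For $n=s+t+j$, this says that a weakly saturated graph misses at most $(j+1)(s+t-1+j/2)$ edges. It improves the bound $\frac{19}{12}(j+1)(s+t-1)$ of [1, Theorem 1.3] throughout the range $3\le j\le\frac23(s+t)-\frac53$ in which that bound is stated.

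The upper bound $\binom n2-j(s+t-2)-2t+3$ printed in the same theorem cannot hold when $t-s$ is large compared with $j^2$. For $(s,t,n)=(3,20,25)$ it reads $221$, whereas Theorem 1 and Proposition 10 independently give the lower bounds $226$ and $231$. No result of [1] is used in our proofs.
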